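\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HS}{H_S^*}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The quadratic presentation for Peterson varieties]
{A short proof of the quadratic presentation of the equivariant
cohomology rings of Peterson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fukukawa,
Harada and Masuda which presents the $S^1$-equivariant cohomology ring
of the type $A$ Peterson variety by quadratic relations. The relations
produce arithmetic progressions, and these show that the square-free
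monomials span the quotient ring. The same monomials are independent in
cohomology, and a count of cells finishes the proof. Regular sequences,
the localization theorem, Schubert classes and the cohomology of the
flag variety are not used.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the
presentation of the $S^1$-equivariant cohomology
ring\footnote{Coefficients are complex, except in
Remark~\ref{rema:char}.} of the type $A$ Peterson variety found by
Fukukawa, Harada and Masuda \cite[Theorem 3.3]{FHM}. Their theorem
simplified the presentations in \cite{HT,BH} and settled a conjecture of
Bayegan and Harada \cite[Remark 3.12]{BH}.

The setting is as follows. Given a regular nilpotent operator $N$ on
$\C^n$, the \textbf{Peterson variety} $\Y$ consists of the complete
flags $V_\bullet$ in $\C^n$ such that $NV_k\subseteq V_{k+1}$ for every
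$k<n$. It arose in the study of quantum cohomology \cite{Kos}. A circle
$S$ acts on $\Y$, and the theorem says that $\HS(\Y)$ is generated over
$H^*(BS)=\C[t]$ by classes $p_1,\dots,p_{n-1}$ of degree two, subject
only to the relations
\[
p_k\bigl(p_k-\tfrac12p_{k-1}-\tfrac12p_{k+1}-t\bigr)=0
\qquad(1\le k\le n-1),
\]
where $p_0=p_n=0$.

Besides the Betti numbers of $\Y$, the proof in \cite{FHM} has three
inputs. The relations are checked by the localization theorem. Generation
comes from Borel's presentation for the flag variety together with the
surjectivity of the restriction to $\Y$, which Harada and Tymoczko
\cite{HT} proved using Schubert classes. Further relations are excluded
by showing that the quadrics form a regular sequence; this takes the
Nullstellensatz, the Cohen--Macaulay property and an analysis of
continued fractions. Harada, Horiguchi and Masuda \cite{HHM}, who treat
all Lie types, replace the continued fractions by the nonsingularity of
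Cartan matrices, but still need the surjectivity theorem and the
commutative algebra. Goldin and Singh \cite[Corollary 6.4]{GS} obtain
the presentation from their Chevalley formula, again using surjectivity.
It is also a special case of a theorem on regular nilpotent Hessenberg
varieties \cite{AHHM}.

Our proof needs none of these three inputs. Each relation is the Euler
class of a bundle with a nowhere vanishing section. We then show that the
square-free monomials span the abstract quotient ring and have
independent images in $\HS(\Y)$. This gives injectivity first, and
surjectivity follows by counting. We quote no result about $\Y$, not even
its Betti numbers. The only tools are Chern classes, the exact sequence of
cohomology with compact supports, and the Serre spectral sequence. The
separate steps have precedents, notably in \cite{HT,AHKZ,NT}, and these
are described in Remarks~\ref{rema:sections}, \ref{rema:triangular}
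and~\ref{rema:monk}. The contribution here is that each step can be
done in a few lines from the definitions, and that together they prove
the whole theorem.

Section~\ref{sec2} fixes notation and decomposes $\Y$ into cells. In
Section~\ref{sec3} we derive the relations and state the presentation as
Theorem~\ref{theo:main}. Section~\ref{sec4} deduces the theorem from one
algebraic lemma, which is proved in Section~\ref{sec5}.

\section{Peterson varieties and their cells}\label{sec2}

This section describes the affine paving of $\Y$. The paving is well
known (see \cite{Ty}); we include the short proof.

Fix $n\ge2$ and write $[n-1]=\{1,\dots,n-1\}$. Let $e_1,\dots,e_n$ be the
standard basis of $\C^n$, and define $N$ by $Ne_1=0$ and $Ne_i=e_{i-1}$
for $i>1$. Then
\begin{equation}\label{eq:Y}
\Y:=\{V_\bullet\mid NV_k\subseteq V_{k+1}\text{ for }0\le k<n\},
\end{equation}
where $V_\bullet=(V_0\subset\dots\subset V_n)$ runs over the flags of
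subspaces of $\C^n$ with $\dim V_k=k$. The circle
$S=\{g\in\C\mid |g|=1\}$ acts on $\C^n$ through the matrices
$\hat g=\diag(g^n,g^{n-1},\dots,g)$, so that $e_i$ has weight $n+1-i$.
Since
\begin{equation}\label{eq:weight}
\hat gN=g\,N\hat g,
\end{equation}
the induced action on flags preserves $\Y$.

Put $E_k:=\langle e_1,\dots,e_k\rangle=\ker N^k$. An $N$-stable subspace
of dimension $k$ is killed by $N^k$, so for every flag
\begin{equation}\label{eq:stable}
NV_k\subseteq V_k\iff V_k=E_k.
\end{equation}
We partition $\Y$ according to where this happens. For
$A\subseteq[n-1]$ let
\[
\Y_A:=\{V_\bullet\in\Y\mid V_k\ne E_k\text{ exactly when }k\in A\}.
\]
A \emph{block} of $A$ is a pair $(a,b)$ of successive elements $a<b$ of
$\{0,1,\dots,n\}\setminus A$. Thus $A$ is the disjoint union, over its
blocks, of the (possibly empty) sets $\{a+1,\dots,b-1\}$.

\begin{lemm}\label{lemm:cell}
The space $\Y_A$ is homeomorphic to $\C^{|A|}$. Its flags are
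parametrized by choosing a vector
$v\in e_b+\langle e_{a+1},\dots,e_{b-1}\rangle$ for each block $(a,b)$
and setting
\begin{equation}\label{eq:cell}
V_k=E_a+\langle v,Nv,\dots,N^{k-a-1}v\rangle\qquad(a<k\le b).
\end{equation}
\end{lemm}

\begin{proof}
Let $V_\bullet\in\Y_A$ and let $(a,b)$ be a block. As $V_a=E_a$ and
$V_b=E_b$, we have $V_{a+1}=E_a+\langle v\rangle$ for a vector
$v\in\langle e_{a+1},\dots,e_b\rangle$ which is unique up to a scalar.
For $a<k<b$ the space $V_k$ is not $N$-stable by \eqref{eq:stable}, so
$V_{k+1}=V_k+NV_k$. This gives \eqref{eq:cell} by induction. If $v$ were
in $E_{b-1}$, then \eqref{eq:cell} would give $V_b\subseteq E_{b-1}$.
Hence we can scale $v$ so that its coefficient of $e_b$ is $1$.

Conversely, for any such $v$ we have $N^jv\in e_{b-j}+E_{b-j-1}$ for
$0\le j<b-a$. So \eqref{eq:cell} defines subspaces with $\dim V_k=k$ and
$V_b=E_b$, and these form a flag in $\Y$. For $a<k<b$ we have
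$v\in V_k\setminus E_k$, so the flag lies in $\Y_A$. The two
constructions are continuous and inverse to each other.
\end{proof}

Let $w_A\in\Y_A$ be the flag obtained by taking $v=e_b$ in every block.
It consists of coordinate subspaces, so it is fixed by $S$.

Each condition $V_k=E_k$ is closed. Hence the sets
$\Y^{(d)}=\bigcup_{|A|\le d}\Y_A$ are closed in the projective variety
$\Y$, and $\Y^{(d)}\setminus\Y^{(d-1)}$ is the topological disjoint union
of $\binom{n-1}{d}$ copies of $\C^d$. The compactly supported cohomology
of $\C^d$ is one-dimensional and lies in degree $2d$. The long exact
sequences of this filtration therefore give
\[
H^{\mathrm{odd}}(\Y)=0,\qquad \dim H^{2d}(\Y)=\binom{n-1}{d}.
\]
The Serre spectral sequence of $\Y\to ES\times_S\Y\to BS$ is then
concentrated in even degrees, so it collapses. Write $H^*(BS)=\C[t]$,
where $t$ is the equivariant first Chern class of the one-dimensional
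representation $\C_1$ of weight one. We obtain
\begin{equation}\label{eq:hilbert}
\sum_{i\ge0}\dim H^i_S(\Y)\,s^i=\frac{(1+s^2)^{n-1}}{1-s^2}
\quad\text{and}\quad H^*(\Y)\cong\HS(\Y)/(t).
\end{equation}

\section{Generators and relations for $\HS(\Y)$}\label{sec3}

Here we introduce the classes $p_k$, find the relations among them, and
state the theorem.

Let $U_k$ be the tautological bundle on $\Y$ with fiber $V_k$, let
$L_k=U_k/U_{k-1}$, and let $\tau_k=c_1^S(L_k)$ be its equivariant first
Chern class. Regarding the representation $E_k$ as an equivariant bundle
on $\Y$, define
\begin{equation}\label{eq:p}
p_k:=c_1^S(E_k)-c_1^S(U_k)=\sum_{i=1}^k\bigl((n+1-i)t-\tau_i\bigr)
\qquad(0\le k\le n).
\end{equation}
These are the classes used in \cite[Section 3]{FHM}. We have
$p_0=p_n=0$ because $U_0=E_0$ and $U_n=E_n$.

\begin{lemm}\label{lemm:values}
If $(a,b)$ is a block of $A$ and $a\le k\le b$, then the restriction of
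$p_k$ to the fixed point $w_A$ is
\[
p_k|_{w_A}=(k-a)(b-k)\,t.
\]
In particular, $p_k|_{w_A}\ne0$ if and only if $k\in A$.
\end{lemm}

\begin{proof}
By \eqref{eq:cell}, the $k$-th subspace of $w_A$ is obtained from $E_k$
by replacing $e_i$ with $e_{i+b-k}$ for $a<i\le k$. Each of these $k-a$
replacements lowers the weight by $b-k$.
\end{proof}

\begin{lemm}\label{lemm:relations}
For $1\le k\le n-1$ we have
$p_k(p_k-\frac12p_{k-1}-\frac12p_{k+1}-t)=0$ in $\HS(\Y)$.
\end{lemm}

\begin{proof}
The coordinate projection $\C^n\to E_k$ induces an equivariant map of
line bundles
\[
\sigma\colon\det U_k\to\det E_k,
\]
which is nonzero wherever $V_k=E_k$. Since $NV_{k-1}\subseteq V_k$ and
$NV_k\subseteq V_{k+1}$, the operator $N$ induces a map
\[
\nu\colon L_k\otimes\C_1\to L_{k+1},\qquad [u]\otimes z\mapsto[zNu].
\]
It is equivariant by \eqref{eq:weight}, and by \eqref{eq:stable} it is
nonzero wherever $V_k\ne E_k$. Thus $(\sigma,\nu)$ is a nowhere vanishing
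equivariant section of
\[
\Hom(\det U_k,\det E_k)\oplus\Hom(L_k\otimes\C_1,L_{k+1}).
\]
The equivariant Euler class $p_k(\tau_{k+1}-\tau_k-t)$ of this bundle is
therefore zero. Finally, \eqref{eq:p} gives
$\tau_{k+1}-\tau_k-t=2p_k-p_{k-1}-p_{k+1}-2t$.
\end{proof}

To keep polynomials apart from cohomology classes, we use indeterminates
$x_1,\dots,x_{n-1}$ of degree two, and we set $x_0=x_n=0$.

\begin{theo}[Fukukawa--Harada--Masuda]\label{theo:main}
Let $n\ge2$, and let $S$ act on the Peterson variety \eqref{eq:Y} as in
Section~\ref{sec2}. Let $J\subset\C[t,x_1,\dots,x_{n-1}]$ be the ideal
generated by
\begin{equation}\label{eq:J}
x_k\bigl(x_k-\tfrac12x_{k-1}-\tfrac12x_{k+1}-t\bigr)
\qquad(1\le k\le n-1).
\end{equation}
Then $x_k\mapsto p_k$ defines an isomorphism of graded $\C[t]$-algebras
\[
\varphi\colon\C[t,x_1,\dots,x_{n-1}]/J\longrightarrow\HS(\Y).
\]
\end{theo}

By \eqref{eq:hilbert}, setting $t=0$ gives the ordinary cohomology ring.

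\begin{coro}
The ring $H^*(\Y)$ is isomorphic to the quotient of
$\C[x_1,\dots,x_{n-1}]$ by the ideal generated by
$x_k(x_k-\frac12x_{k-1}-\frac12x_{k+1})$ for $1\le k\le n-1$.
\end{coro}

\begin{rema}\label{rema:sections}
In \cite{FHM} the relations are verified at the fixed points. The
geometry used above is taken from later work: the two disjoint divisors
appear in Abe, Horiguchi, Kuwata and Zeng \cite[Section 3]{AHKZ}, and the
corresponding pairs of sections are studied in all Lie types by Abe and
Zeng \cite[Section 5]{AZ}.
\end{rema}

\section{Square-free monomials and the proof of the theorem}\label{sec4}

We now deduce Theorem~\ref{theo:main} from two facts about square-free
monomials. Write $R=\C[t,x_1,\dots,x_{n-1}]/J$, and for
$A\subseteq[n-1]$ put
\[
x_A:=\prod_{k\in A}x_k\in R,\qquad p_A:=\prod_{k\in A}p_k\in\HS(\Y),
\]
the empty product being $1$. The first fact is purely algebraic, and
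Section~\ref{sec5} contains its proof.

\begin{lemm}\label{lemm:span}
The monomials $x_A$ span $R$ as a $\C[t]$-module.
\end{lemm}

\begin{lemm}\label{lemm:independent}
The classes $p_A$ are linearly independent over $\C[t]$.
\end{lemm}

\begin{proof}
Suppose that $\sum_Af_Ap_A=0$ with $f_A\in\C[t]$ not all zero, and choose
$B$ minimal under inclusion with $f_B\ne0$. By Lemma~\ref{lemm:values},
$p_A|_{w_B}\ne0$ if and only if $A\subseteq B$. Restricting the sum to
$w_B$ therefore leaves the single nonzero term $f_B\,p_B|_{w_B}$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The map $\varphi$ is well defined by Lemma~\ref{lemm:relations}. It sends
the spanning family $(x_A)$ to the independent family $(p_A)$, so it is
injective. Its image is the free $\C[t]$-module on the $p_A$, whose
Hilbert series is
\[
\sum_{A\subseteq[n-1]}\frac{s^{2|A|}}{1-s^2}
=\frac{(1+s^2)^{n-1}}{1-s^2}.
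\]
By \eqref{eq:hilbert} the image has the same finite dimension as
$\HS(\Y)$ in every degree, so $\varphi$ is surjective.
\end{proof}

\begin{rema}\label{rema:triangular}
Combining triangularity at the fixed points with a count of Betti
numbers is the method by which Harada and Tymoczko
\cite[Theorem 4.12]{HT} obtained a basis of restricted Schubert classes.
Applying it to the $p_A$ instead shows directly that the $p_k$ generate,
which is why the cohomology of the flag variety does not enter.
\end{rema}

\section{Proof of Lemma~\ref{lemm:span}}\label{sec5}

It remains to rewrite every polynomial in terms of square-free monomials.
The point is that the second factor in \eqref{eq:J} prescribes a second
difference.

\begin{proof}[Proof of Lemma~\ref{lemm:span}]
Let $M\subseteq R$ be the $\C[t]$-span of the $x_A$. As $1\in M$, it
suffices to show that $x_kx_A\in M$ for all $k$ and $A$. If $k\notin A$,
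this product is $x_{A\cup\{k\}}$, or zero when $k\in\{0,n\}$.

Suppose that $k\in A$. Let $(a,b)$ be the block with $a<k<b$, and put
\[
f(j):=(j-a)(b-j),\qquad y_j:=\bigl(x_j-f(j)\,t\bigr)x_A
\qquad(a\le j\le b).
\]
For $a<j<b$ the variable $x_j$ divides $x_A$, so \eqref{eq:J} gives
\[
(2x_j-x_{j-1}-x_{j+1})\,x_A=2t\,x_A.
\]
Since $2f(j)-f(j-1)-f(j+1)=2$, it follows that $2y_j=y_{j-1}+y_{j+1}$.
So $y_a,\dots,y_b$ is an arithmetic progression from $y_a=x_ax_A$ to
$y_b=x_bx_A$, and therefore
\begin{equation}\label{eq:monk}
x_kx_A=(k-a)(b-k)\,t\,x_A+\frac{b-k}{b-a}\,x_ax_A+\frac{k-a}{b-a}\,x_bx_A.
\end{equation}
The right-hand side lies in $M$ because $a,b\notin A$.
\end{proof}

\begin{rema}\label{rema:monk}
The ring $R/(t)$ goes back to Klyachko \cite{Kly}. For $t=0$, Nadeau and
Tewari \cite[Section 3]{NT} derive a $q$-analogue of \eqref{eq:monk} from
the same recurrence by inverting a tridiagonal matrix, and they prove
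that the square-free monomials form a basis. Theirs is the closest
precedent for Lemma~\ref{lemm:span}. As an identity in $\HS(\Y)$, formula
\eqref{eq:monk} is the Monk rule of \cite{HT} written in the monomial
basis; compare \cite{BH} and \cite[Theorem 1.5]{GS}. Gui, Jia, Yu, Zhang
and Zhu \cite{GJYZZ} derive this rule from the quadratic relations in all
Lie types by summing a matrix series, taking the presentation as known.
Here the rule is used to prove the presentation.
\end{rema}

\begin{rema}\label{rema:char}
The proof uses only that $1,2,\dots,n$ are invertible in the coefficient
field. Theorem~\ref{theo:main} therefore holds, with the same proof, over
any field of characteristic zero or of characteristic greater than $n$.
\end{rema}

\end{document}
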